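\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\tb}{tb}

\begin{document}

\title{Brunnian exotic surface links as satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayden, Kjuchukova, Krishna, Miller, Powell and Sunukjian proved that, for every $n\ge2$, the 4--ball contains an exotic pair of $n$--component Brunnian disk links and an infinite exotic family of $n$--component Brunnian surface links. We give a short proof of this theorem. Both kinds of example come from placing a pattern along one knot in the complement of an unlinked collection of disks. The argument treats all $n$ at once, and uses neither branched covers nor computer calculations.
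\end{abstract}

\maketitle

\section{Introduction}

We give a short construction of exotic surface links that fall apart when any one component is erased. Our terminology is that of \cite{HKKMPS}. A \emph{surface link} is a smooth, oriented, properly embedded surface in $B^4$, each of whose components has connected, nonempty boundary. It is a \emph{disk link} if all the components are disks. Two surface links with the same boundary form an \emph{exotic pair} if they are related by a topological ambient isotopy rel.\ boundary but by no diffeomorphism of $B^4$. No condition is imposed on the behavior of the diffeomorphism on $S^3$ or on orientations.

\begin{definition*}
A surface link is \emph{unlinked} if its boundary is an unlink and it is smoothly isotopic to a Seifert surface for that unlink. It is \emph{Brunnian} if it becomes unlinked whenever one component is erased.
\end{definition*}

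Connected exotic surfaces in $B^4$ were found by Juh\'asz--Miller--Zemke \cite{JMZ} and by Hayden \cite{Hayden}. The following theorem of Hayden--Kjuchukova--Krishna--Miller--Powell--Sunukjian shows that exotic behavior can also reside entirely in the way components are linked.

\begin{theorem}[{\cite[Theorem~1.1]{HKKMPS}}]\label{thm:main}
For every integer $n\ge 2$, the 4--ball contains
\begin{enumerate}[$(i)$]
\item an exotic pair of Brunnian disk links with $n$ components, and
\item infinitely many pairwise exotic Brunnian surface links, each made up of one genus one surface and $n-1$ disks.
\end{enumerate}
\end{theorem}

The proof in \cite{HKKMPS}, which is the only earlier one we know, starts from two explicit constructions for $n=2$, analyzed by handle calculus and band slides. It then adds components by Bing doubling. Showing that the doubles stay distinct takes an induction using branched covers, the JSJ trees of covering links, and two computer calculations of isometry groups.

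We instead put all the dependence on $n$ into a single companion. This is a knot $\ell\subseteq S^3$ in the complement of an unlinked disk link $A$, with three properties (Proposition~\ref{prop:companion}).
\begin{enumerate}[(a)]
\item It is topologically slice in the complement of $A$.
\item It becomes a split unknot when any disk of $A$ is erased.
\item It becomes an iterated Whitehead double of the trefoil when $B^4$ is twisted along $A$.
\end{enumerate}
Along $\ell$ we place patterns that would be smoothly trivial if placed along an unknot. The resulting surface links are topologically isotopic by (a) and Brunnian by (b). Property (c) removes all the disks of $A$ in one step and leaves a situation where a standard obstruction applies. For disk links the obstruction is a Stein structure, read from one Legendrian front. For genus one it is the invariant $\Omega$ of \cite{JMZ}.

To rule out diffeomorphisms that move the boundary of the disk links, we never determine a symmetry group. We mark one curve by splicing in a knot exterior that occurs nowhere else in the link exterior. The disk links obtained in this way are not those of \cite{HKKMPS}.

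\subsection{Earlier work}
Both obstructions are the ones used in \cite{HKKMPS}. From that paper we also take the use of Bing doubles, the reduction to the Seifert surface of an iterated Whitehead double (made there by adding a band), and the attachment of $-1$--framed 2--handles along meridians (used there for one 2--component example). Regluing the neighborhood of a slice disk goes back to Gordon \cite{Gordon}.

Making two disks by exchanging a dot and a zero on a Hopf link is Hayden's construction \cite[Section~2]{Hayden}, which builds on Akbulut's \cite{Akbulut}. Hayden starts from a link satisfying Lemma~\ref{lem:pattern}, whose third component bounds the disks; for us the third component is the axis of a satellite operation. Lemma~\ref{lem:stein} adapts the argument of Akbulut--Matveyev \cite{AM}, and its front is a variation on the Legendrian Mazur pattern \cite{AM,CFHH}. Splicing in doubly slice knots to control boundary diffeomorphisms is due to Akbulut--Ruberman \cite{AR}, who use knots and links with no symmetries. JSJ decompositions are used to track a curve in \cite{HMP,HKKMPS}. For other satellite constructions of exotic surfaces, see \cite{GHKP}.

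\subsection{Organization}
Section~\ref{sec:companion} constructs the companion. Sections~\ref{sec:disks} and~\ref{sec:surfaces}, which are independent of each other, prove parts $(i)$ and $(ii)$ of Theorem~\ref{thm:main}.

\subsection{Conventions}
\begin{itemize}[leftmargin=.8cm]
\item Everything is smooth unless it is called topological or locally flat, and corners are rounded without comment.
\item We write $\nu Y$ for an open tubular neighborhood of $Y$, $E(K)$ for the exterior of a knot $K$, and $-K$ for the reversed mirror image.
\item Framings are measured against the Seifert framing, and all doubles are untwisted.
\end{itemize}

\section{A companion from Bing doubling}\label{sec:companion}

Our patterns will lie in the middle term of the triple $N\subseteq Q\subseteq H$, where
\[
H=D^2\times D^2,\qquad Q=\{(z,w)\in H : |z|\ge \tfrac12\},\qquad N=\partial D^2\times D^2 .
\]
Thus $N$ is an unknotted solid torus in the 3--sphere $\partial H$, and $Q$ is a collar on it. To \emph{place $Q$ along} a knot $K\subseteq S^3$ is to embed $Q$ in $B^4$, preserving orientation, so that $N$ becomes a thin 0--framed tubular neighborhood of $K$ and $Q$ becomes a thin collar on that neighborhood.

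Let $K_0$ be the right-handed trefoil, and let $K_{j+1}$ be the positive Whitehead double of $K_j$. We need the following facts about these knots.

\begin{theorem}\label{thm:doubles}\leavevmode
\begin{enumerate}[$(1)$]
\item \textup{(Freedman \cite[Theorems~11.7B and~9.3]{FQ})} The knot $K_1$ bounds a locally flat disk in $B^4$, and this disk has a normal bundle.
\item \textup{(Rudolph \cite[Lemmas~1 and~2]{Rudolph93}, \cite{Rudolph95})} For $j\ge1$, the standard genus one Seifert surface of $K_j$ is quasipositive, and $K_j$ has a Legendrian representative with Thurston--Bennequin number $\tb=0$.
\end{enumerate}
\end{theorem}

By adding an outer collar to $B^4$, we may take the disk in (1) and its normal bundle to be products near $S^3$. So the placement of $Q$ along $K_1$ extends to a topological embedding $H\to B^4$.

\begin{definition}\label{def:twist}
Let $A\subseteq B^4$ be an unlinked disk link. The \emph{twist of $B^4$ along $A$} is the manifold $B_A$ obtained from $B^4\sm\nu A$ by attaching a $-1$--framed 2--handle along a meridian of each component of $\partial A$.
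\end{definition}

These 2--handles cancel the 1--handles of $B^4\sm\nu A\cong\natural\, S^1\times B^3$, so $B_A$ is a 4--ball. Its boundary is the result of $+1$--surgery on every component of $\partial A$.

\begin{proposition}\label{prop:companion}
For each $r\ge1$, there are an unlinked disk link $A=A_1\sqcup\dots\sqcup A_r$ and a knot $\ell\subseteq S^3\sm\partial A$ such that, when $Q$ is placed along $\ell$, the following hold.
\begin{enumerate}[$(a)$]
\item The placement extends to a topological embedding $H\to B^4\sm A$.
\item For each $i$, the placement extends to a smooth embedding $H\to B^4$ whose image misses $A\sm A_i$ and is a collar on a 3--ball in $S^3$.
\item In the 4--ball $B_A$, the region $Q$ is placed along $K_{r+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a second copy $N_0\subseteq Q_0\subseteq H_0$ of our triple. Let $\ell_0\cup U_0\subseteq\partial H_0$ be the Hopf link formed by the cores of $N_0$ and of the complementary solid torus. For $j=1,\dots,r$, replace $\ell_{j-1}$ by its Bing double $\ell_j\cup U_j$, and put $\ell=\ell_r$. Then
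\[
\ell\cup U_0\cup U_1\cup\dots\cup U_r
\]
is Milnor's Brunnian link \cite{Milnor}: erasing any component leaves an unlink. (Each doubling preserves this property, because either component of the Bing pattern bounds a disk in its solid torus, and doubling a component of an unlink gives an unlink.)

Place $Q_0$ along $K_1$, and extend to a topological embedding $H_0\to B^4$. We now erase each kind of component in turn.

Erasing $\ell$ shows that $U_1,\dots,U_r$ bound disjoint disks in $N_0$. Push their interiors into $Q_0$ to obtain the unlinked disk link $A$.

Erasing $U_0$ shows that $\ell$ bounds a disk in $\partial H_0\sm\partial A$. Pushed very slightly into $H_0$, this disk misses $A$. Its tubular neighborhood in $H_0$ is a copy of $H$, and the embedding $H_0\to B^4$, which is smooth on $Q_0$, carries this copy to the one required in $(a)$.

Erasing $U_i$, for $i\ge1$, shows that $\ell$ bounds a disk in $N_0$ missing the boundary of $A\sm A_i$. Thicken this disk to a 3--ball. A thin collar on the 3--ball misses $A\sm A_i$, and it is a 4--ball in which $Q$ is placed along an unknot. This gives $(b)$. Only finitely many disks have been used, so one sufficiently thin placement of $Q$ works for all of them.

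Finally, $+1$--surgery on one component of the Bing pattern puts a left-handed full twist in the two strands passing through it, which turns the other component into the positive Whitehead pattern. All linking numbers among $\ell,U_1,\dots,U_r$ vanish, so these surgeries preserve Seifert framings. Since $\ell_0$ has become $K_1$ in $S^3$, surgery on $U_1,\dots,U_j$ turns $\ell_j$ into $K_{j+1}$. Taking $j=r$ gives $(c)$.
\end{proof}

\section{Exotic pairs of Brunnian disk links}\label{sec:disks}

\subsection{The pattern}
Figure~\ref{fig:pattern}(a) defines a link $b\cup h\cup c$ in $S^3$. The picture is closed up like a braid, and $b$ is the axis. Reading the knot $h$ from left to right, three strands enter, the top two cross, the bottom two are joined by a turn, a second turn begins two new bottom strands, and three strands leave. The circle $c$ surrounds the two turns.

\begin{figure}[ht]
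\centering
\begin{tikzpicture}[thick,scale=.95,
  over/.style={preaction={draw,white,line width=4.5pt}}]
\begin{scope}
\draw[gray,thin,dashed] (0,-.3)--(0,2.3) (4.6,-.3)--(4.6,2.3);
\draw[red] (3.35,.65) arc (0:180:.65 and .17);
\draw (0,1.3)--(.3,1.3) to[out=0,in=180] (1.3,2)--(4.6,2);
\draw[over] (0,2)--(.3,2) to[out=0,in=180] (1.3,1.3)--(1.8,1.3)
  to[out=0,in=90] (2.4,.65) to[out=-90,in=0] (1.8,0)--(0,0);
\draw[over] (4.6,1.3)--(3.6,1.3) to[out=180,in=90] (3,.65)
  to[out=-90,in=180] (3.6,0)--(4.6,0);
\draw[red,over] (2.05,.65) arc (180:360:.65 and .17);
\node[red] at (3.6,.65) {$c$};
\node at (3,2.25) {$h$};
\node at (2.3,-.65) {(a)};
\end{scope}
\begin{scope}[xshift=6cm]
\draw[gray,thin,dashed] (0,-.3)--(0,2.3) (6.6,-.3)--(6.6,2.3);
\draw (0,1.3)--(.3,1.3) to[out=0,in=180] (1.3,2)--(6.6,2);
\draw (1.5,.65) to[out=0,in=180] (3,1.3)--(6.6,1.3);
\draw (0,0)--(4.2,0) to[out=0,in=180] (5.7,.65);
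\draw[over] (0,2)--(.3,2) to[out=0,in=180] (1.3,1.3)--(2.2,1.3)
  to[out=0,in=180] (3,.85);
\draw[over] (4.2,.45) to[out=0,in=180] (5,0)--(6.6,0);
\draw (3,.85)--(4.9,.85) to[out=0,in=180] (5.7,.65);
\draw (1.5,.65) to[out=0,in=180] (2.3,.45)--(4.2,.45);
\draw[fill=white] (3.15,.28) rectangle (4.05,1.02);
\node at (3.6,.65) {$\Lambda$};
\node at (3.6,2.25) {$h$};
\node at (3.3,-.65) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The dashed edges of each panel are identified to give the solid torus $S^3\sm\nu b$. (a) The curves $h$ and $c$. (b) A front for $h$ after $Q$ is placed along a knot. The two turns are now cusps, hooked together in a clasp. The two edges of the clasp's bigon pass through a box, which holds a long front $\Lambda$ and a small vertical translate of it.}
\label{fig:pattern}
\end{figure}

\begin{lemma}\label{lem:pattern}
The link $b\cup h$ is a Hopf link, while $b\cup c$ and $h\cup c$ are unlinks.
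\end{lemma}

\begin{proof}
With $c$ erased, slide the second turn to the right and around the solid torus until it reaches the crossing. Then $h$ is the core of $S^3\sm\nu b$ with one Reidemeister~I kink. With $b$ erased, the diagram lies on a 2--sphere, and nothing lies beyond the bottom strand. This strand is therefore the tip of a finger, which can be pulled back through $c$, leaving a split one-crossing diagram of $h$. The claim about $b\cup c$ is immediate.
\end{proof}

Identify this 3--sphere with $\partial H$ so that $S^3\sm\nu c=N$. By Lemma~\ref{lem:pattern}, each of $b$ and $h$ bounds a disk in $N$. Let $\gamma\subseteq N$ be a small meridian of $b$.

Placing $Q$ along a knot $K$ changes Figure~\ref{fig:pattern}(a) by tying the two strands through $c$ into untwisted parallel copies of $K$. In the resulting link, put a dot on $b$ and attach a 0--framed 2--handle along $h$. Call this 4--manifold $Z(K)$.

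The obstruction we need is the following. For a front in $S^1\times S^2$ in the standard form of \cite[Section~2]{Gompf}, $\tb$ is the writhe minus the number of right cusps.

\begin{theorem}[Eliashberg \cite{Eliashberg}, Gompf \cite{Gompf}, Lisca--Mati\'c \cite{LM}]\label{thm:stein}
Attach 2--handles to $S^1\times B^3$ along a Legendrian link in standard form, with each framing less than $\tb$. The resulting manifold is Stein, and hence contains no smoothly embedded 2--sphere of square $-1$.
\end{theorem}

\begin{lemma}\label{lem:stein}
If $K$ has a Legendrian representative with $\tb=0$, then $\gamma$ bounds no smoothly embedded disk in $Z(K)$.
\end{lemma}

\begin{proof}
Take a front for $K$ with $\tb=0$. Reflecting it in a vertical line if necessary, assume that it runs to the right at its highest point. Join it there, by one positive crossing, to a horizontal line drawn just above it. This gives a long front $\Lambda$ of knot type $K$ whose writhe exceeds its number of right cusps by one. Consequently $\Lambda$ and its vertical translate are two parallel strands tied into $K$, with one right-handed full twist.

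Put these two strands in the box of Figure~\ref{fig:pattern}(b). At each of the three crossings outside the box, the two strands point in the same horizontal direction, so all three are positive. The strands through the box are oppositely oriented, so the full twist amounts to two negative crossings. These lie in the same twist region as the two positive crossings of the clasp, and cancel them. Hence the front represents the attaching curve $h$ of $Z(K)$.

The box contributes nothing to $\tb(h)$. Indeed, each crossing of $\Lambda$ gives four crossings with signs summing to zero, and each pair of cusps of $\Lambda$, one left and one right, gives two positive crossings and two right cusps. Outside the box there is one right cusp, so $\tb(h)=3-1=2$.

The curve $\gamma$ is represented by a horizontal line above the picture, with $\tb(\gamma)=0$. Thus Theorem~\ref{thm:stein} applies to the manifold obtained from $Z(K)$ by attaching a $-1$--framed 2--handle along $\gamma$. Its second homology is generated by the difference of the two 2--handles, which has square $-1$ because $h$ and $\gamma$ have linking number zero. A disk in $Z(K)$ bounded by $\gamma$, capped off with the core of the new handle, would be a sphere representing a generator. This is impossible.
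\end{proof}

\subsection{Construction of the disk links}
Let $P$ be a doubly slice knot, that is, the intersection of an unknotted 2--sphere $S\subseteq S^4$ with the equator $S^3$. We allow $P$ to be the unknot for now, and will choose it in Section~\ref{sec:marking}. Let $b_P$ be the result of tying $P$ into $b$ inside a small ball in $\nu b$.

Since $b$ bounds a disk in $N$, the knot $b_P$ lies in a 3--ball in $N$. In the collar on this 3--ball, it bounds a copy $\Delta\subseteq Q$ of one half of $S$. Let $\Delta_h\subseteq Q$ be the push-in of a disk in $N$ bounded by $h$. For a 4--ball $X$ in which $Q$ has been placed, define
\begin{align*}
X'&=(X\sm\nu\Delta)\cup(\text{a 0--framed 2--handle along }h),\\
X''&=(X\sm\nu\Delta_h)\cup(\text{a 0--framed 2--handle along }b_P).
\end{align*}
Both modifications leave $X\sm Q$ unchanged. The two manifolds have the same boundary, namely 0--surgery on $b_P\cup h$, and this boundary contains $\gamma$.

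\begin{lemma}\label{lem:modify}\leavevmode
\begin{enumerate}[$(1)$]
\item Both $H'$ and $H''$ are diffeomorphic to $B^4$.
\item If $Q$ is placed in $X$ along $K$, then $X'$ embeds in $Z(K)$ by a map taking $\gamma$ to $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $\partial H$, the curve $h$ is a meridian of $b_P$, by Lemma~\ref{lem:pattern}. So the 2--handle of $H'$ fills $\nu\Delta$ back in, and the 2--handle of $H''$ cancels the 1--handle of $H\sm\nu\Delta_h\cong S^1\times B^3$.

(2) The exterior $X\sm\nu\Delta$ is one half of $S^4\sm\nu S\cong S^1\times B^3$, and it meets the boundary $S^1\times S$ of the latter in $S^1\times\Delta$. The curves $h$ and $\gamma$ lie in the solid torus $S^3\sm\nu b$, which is a 0--framed neighborhood of a meridian of $b_P$. Within $\partial(X\sm\nu\Delta)$, slide this solid torus to a product neighborhood of a circle $S^1\times\{\mathrm{pt}\}$ in $S^1\times\Delta$. Attaching the 2--handle along $h$ now gives $X'$ if we attach it to $X\sm\nu\Delta$, and gives $Z(K)$ if we attach it to all of $S^1\times B^3$.
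\end{proof}

Apply Proposition~\ref{prop:companion} with $r=n$, and write $B$ for $B^4$ with $Q$ placed along $\ell$. Both $B'$ and $B''$ contain the $n$ disks $A$. Let $L_P$ denote the link $\partial A$ in $\partial B'=\partial B''$.

\begin{proposition}\label{prop:relative}
There are diffeomorphisms $B'\to B^4$ and $B''\to B^4$ that agree on the boundary. The images $\Sigma'$ and $\Sigma''$ of $A$ have the following properties.
\begin{enumerate}[$(1)$]
\item They are Brunnian.
\item They are topologically ambiently isotopic rel.\ boundary.
\item The curve $\gamma$ bounds a smoothly embedded disk in $B^4\sm\Sigma''$, but not in $B^4\sm\Sigma'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $i$ and embed $H$ as in Proposition~\ref{prop:companion}$(b)$. Then $H$ is a boundary connected summand of $B$ missing $A\sm A_i$, and $B'$ and $B''$ are obtained by replacing this summand with the 4--balls $H'$ and $H''$. Therefore
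\[
(B',A\sm A_i)\cong(B^4,A\sm A_i)\cong(B'',A\sm A_i).
\]
In particular $B'$ and $B''$ are 4--balls. Every diffeomorphism of $S^3$ extends over $B^4$ \cite{Cerf}, so we can choose identifications with $B^4$ that agree on the boundary. The disks $A\sm A_i$ are jointly parallel into the boundary of $B^4$, and diffeomorphisms preserve this property. This proves (1).

Next embed $H$ as in Proposition~\ref{prop:companion}$(a)$. As topological manifolds, $B'$ and $B''$ are again obtained by replacing $H$ with $H'$ and $H''$. These are 4--balls with the same boundary, so coning gives a homeomorphism $H'\to H''$ that is the identity on the boundary. Extend it by the identity, noting that $A$ misses $H$. The result is a homeomorphism of $B^4$ that fixes $S^3$ pointwise and takes $\Sigma'$ to $\Sigma''$. By the Alexander trick it is isotopic to the identity rel.\ boundary. This proves (2).

In $B''$, the meridian $\gamma$ of $b_P$ bounds a cocore of the 2--handle, which misses $A$. On the other hand, Proposition~\ref{prop:companion}$(c)$ and Lemma~\ref{lem:modify}(2) give embeddings
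\[
B'\sm\nu A\ \subseteq\ (B_A)'\ \subseteq\ Z(K_{n+1})
\]
taking $\gamma$ to $\gamma$. By Theorem~\ref{thm:doubles}(2) and Lemma~\ref{lem:stein}, $\gamma$ bounds no smoothly embedded disk in $Z(K_{n+1})$. This proves (3).
\end{proof}

\subsection{Marking the curve \texorpdfstring{$\gamma$}{gamma}}\label{sec:marking}
It remains to choose $P$. We use the uniqueness of JSJ decompositions \cite{JS,Johannson} in the following form. If the exterior of a nonsplit link is cut along incompressible tori into hyperbolic and Seifert fibered pieces, then every self-diffeomorphism of the exterior is isotopic to one that permutes the hyperbolic pieces.

\begin{lemma}\label{lem:marking}
There is a doubly slice knot $P$ such that every diffeomorphism of the pair $(S^3,L_P)$ preserves the unoriented isotopy class of $\gamma$ in $S^3\sm L_P$.
\end{lemma}

\begin{proof}
First take $P$ to be the unknot, and write $L$ for the resulting link. Since $b\cup h$ is a Hopf link in $\partial H$, the curves $\gamma$ and $h$ cobound an untwisted annulus missing $b$. Hence the 0--framed longitude $\lambda$ of $\gamma$ bounds a disk in $\partial H'\sm\nu\gamma$. By Proposition~\ref{prop:companion}$(b)$, it follows that $\lambda$ bounds a disk in $\partial B'\sm\nu\gamma$, and that $\gamma$ becomes a split unknot when any component of $L$ is erased.

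The link $L\cup\gamma$ is nonsplit. Otherwise some component of $L$ would be separated from $\gamma$ by a splitting sphere, so $\gamma$ would be a split unknot in the sublink on its own side of the sphere. Then $\gamma$ would bound a disk in $S^3\sm L$, contrary to Proposition~\ref{prop:relative}(3). Thus the exterior $M$ of $L\cup\gamma$ is irreducible with incompressible boundary. It has finitely many JSJ pieces, so we may choose a hyperbolic knot $J$ whose exterior is diffeomorphic to none of them.

Now let $P=J\mathbin{\#}-J$, which is doubly slice by Zeeman \cite{Zeeman}. Tying $P$ into $b$ is the same as replacing $\nu\gamma$ by $E(P)$, with the meridian of $P$ glued to $\lambda$. So the exterior of $L_P$ is
\[
M\cup E(P)=M\cup C\cup E(J)\cup E(-J),
\]
glued along incompressible tori, where $C$ is the product of a circle and a pair of pants. The circle fibers of $C$ are meridians of $P$, $J$ and $-J$, and they are isotopic to $\gamma$. They bound disks in $S^3$ outside $E(J)\cup E(-J)$, because $\lambda$ does. Therefore the fiber slope on $\partial E(\pm J)$ is the unique slope that is nullhomologous in the closure of $S^3\sm E(\pm J)$.

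The hyperbolic pieces of the exterior of $L_P$ are $E(J)$, $E(-J)$ and those of $M$. By the choice of $J$, any diffeomorphism of $(S^3,L_P)$ can be isotoped, preserving $L_P$, to take $E(J)$ to $E(J)$ or $E(-J)$. Being defined on all of $S^3$, it then takes the fiber slope to the fiber slope. Hence it preserves the isotopy class of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(i)$]
Choose $P$ as in Lemma~\ref{lem:marking}. By Proposition~\ref{prop:relative}, $\Sigma'$ and $\Sigma''$ are $n$--component Brunnian disk links that are topologically isotopic rel.\ boundary, and $\gamma$ bounds a smooth disk $D$ in $B^4\sm\Sigma''$. Suppose a diffeomorphism $f$ of $B^4$ takes $\Sigma''$ to $\Sigma'$. Then $f(D)$ is a smooth disk in $B^4\sm\Sigma'$, and by Lemma~\ref{lem:marking} its boundary is isotopic to $\gamma$ in $S^3\sm L_P$. This contradicts Proposition~\ref{prop:relative}(3).
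\end{proof}

\section{Infinite families of Brunnian surface links}\label{sec:surfaces}

\subsection{Rim surgery and the invariant \texorpdfstring{$\Omega$}{Omega}}
Let $\alpha$ be a simple closed curve on an oriented surface $F\subseteq B^4$. A framing of the normal bundle of $F$ along $\alpha$ identifies a neighborhood of $\alpha$ in $(B^4,F)$ with $S^1\times(B^3,I)$, where $I$ is an unknotted arc. Given a knot $J$, \emph{1--twist rim surgery} \cite{FS,Kim} replaces $I$ by an arc knotted as $J$, which rotates once about its axis as we go around $S^1$. Write $F(\alpha;J)$ for the new surface. We need two results about connected surfaces.

\begin{theorem}[Juh\'asz--Miller--Zemke]\label{thm:JMZ}
Let $F\subseteq B^4$ be a connected surface link of positive genus.
\begin{enumerate}[$(1)$]
\item \textup{\cite[Theorem~2.5 and Remark~2.6]{JMZ}} Suppose that a smoothly embedded $D^2\times I$ in the interior of $B^4$ meets $F$ exactly in $\partial D^2\times I$, an annulus with core $\alpha$. Then $F(\alpha;J)$, formed with the framing given by $D^2$, is smoothly isotopic to $F$ rel.\ boundary.
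\item \textup{\cite[Sections~1, 6 and~8]{JMZ}} There is an invariant $\Omega(F)\in\mathbb Z_{\ge0}\cup\{-\infty\}$ of the oriented diffeomorphism type of $(B^4,F)$, which is zero for a pushed-in quasipositive Seifert surface. If $\alpha$ is nonseparating, then $\Omega(F(\alpha;J))=\Omega(F)+k$, where $k$ counts with multiplicity the irreducible factors of the Alexander polynomial of $J$ in $\mathbb F_2[t^{\pm1}]$.
\end{enumerate}
\end{theorem}

\subsection{Construction of the family}
Plumb a small positive Hopf band to an untwisted annulus along the core $\alpha$ of $N$. This gives the standard genus one Seifert surface of the positive Whitehead pattern. Push its interior to a constant depth $|z|=\frac34$ in $Q$, and call the result $F_0$. The annulus around $\alpha$ bounds a family of parallel disks $\{|z|\le\frac34\}\times\{w\}$ in $H$, whose interiors miss $F_0$. Using the framing they determine, set
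\[
F_m=F_0(\alpha;J_m)\subseteq Q\qquad(m\ge1),
\]
where $J_m$ is the connected sum of $m$ trefoils. The mod 2 Alexander polynomial $(t^2+t+1)^m$ of $J_m$ has $m$ irreducible factors. By Theorem~\ref{thm:JMZ}(1) and isotopy extension,
\begin{equation}\label{eq:isotopy}
F_m\text{ is carried to }F_0\text{ by a smooth ambient isotopy of }H\text{ rel.\ }\partial H.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(ii)$]
Apply Proposition~\ref{prop:companion} with $r=n-1$, place $Q$ along $\ell$, and let $\Sigma_m=F_m\sqcup A$ for $m\ge0$. These surface links have a common boundary, and each consists of a genus one surface and $n-1$ disks.

Embed $H$ as in Proposition~\ref{prop:companion}$(a)$, and extend the isotopy \eqref{eq:isotopy} by the identity. This is a topological ambient isotopy rel.\ boundary from $\Sigma_m$ to $\Sigma_0$.

Erasing $F_m$ from $\Sigma_m$ leaves the unlinked disk link $A$. If we erase $A_i$ instead, embed $H$ as in Proposition~\ref{prop:companion}$(b)$. Now \eqref{eq:isotopy} gives a smooth isotopy from $F_m\sqcup(A\sm A_i)$ to $F_0\sqcup(A\sm A_i)$. The latter is the split union of an unlinked disk link and a pushed-in Seifert surface for the Whitehead double of an unknot. That double is an unknot, so the union is unlinked. Hence $\Sigma_m$ is Brunnian.

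Let $S_m$ denote the surface $F_m$ regarded in the twisted 4--ball $B_A$. By Proposition~\ref{prop:companion}$(c)$, $S_0$ is the pushed-in standard Seifert surface of $K_{n+1}$, which is quasipositive by Theorem~\ref{thm:doubles}(2). Since $S_m=S_0(\alpha;J_m)$, Theorem~\ref{thm:JMZ}(2) gives
\[
\Omega(S_m)=m .
\]

Suppose that a diffeomorphism of $B^4$ takes $\Sigma_m$ to $\Sigma_k$ and preserves the orientations of both the ball and the genus one component. It takes disks to disks, so it preserves $A$. After an isotopy supported near $A$, it preserves $\nu A$ and permutes the $-1$--framed meridians of Definition~\ref{def:twist}. It therefore extends over the 2--handles to an oriented diffeomorphism $(B_A,S_m)\to(B_A,S_k)$, and so $m=k$.

A diffeomorphism can act on these two orientations in only four ways. If five of the $\Sigma_m$ were related by diffeomorphisms of $B^4$, then two of them would be related by one preserving both orientations, which we have just excluded. So each diffeomorphism class contains at most four of the $\Sigma_m$. Choosing one from each class gives an infinite family of pairwise exotic Brunnian surface links.
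\end{proof}

\end{document}
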